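\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\fp}{{\rm F}}

\title{Exact linearized hydrodynamics and momentumless wakes\\ from holographic probe-sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact decomposition of the response of the strongly coupled $\mathcal{N}=4$ plasma to a generic probe-source. One part obeys all-order linearized hydrodynamics. The other is a radial integral of the bulk stress tensor against a kernel which does not depend on the probe. We prove that its gradient expansion converges, and we evaluate the kernel explicitly two orders beyond the term found by Gubser and Yarom. For steadily moving sources we obtain a necessary and sufficient condition for the absence of a diffusion wake. Heavy mesons and baryons have no wake at leading order, but they always violate this condition. They leave a wake which carries no net momentum, decays as the inverse square of the distance, and dominates the energy flux far behind them. For the trailing string we find closed forms for source coefficients previously known from numerical fits.
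\end{abstract}

\tableofcontents

\section{Motivation}
\label{S:Motivation}

An energetic particle crossing a plasma excites sound waves and leaves behind a stream of moving fluid, the diffusion wake. Far from the particle both are governed by linearized hydrodynamics. Their amplitudes, however, are set at distances comparable to the inverse temperature, where hydrodynamics need not apply. Studies of the medium response to jets therefore supplement the hydrodynamic equations with a source term \cite{CST,CMPRY}, which has to be supplied by a model or by a microscopic theory. In $\mathcal{N}=4$ super-Yang-Mills theory at large $N$ and large 't~Hooft coupling $\lambda$, the gauge-string duality \cite{AdSCFT} allows one to calculate it.

The first calculations \cite{Friess,GPYquark,CY} concerned a heavy quark, described by the trailing string of \cite{Drag}, and showed both a sonic boom and a wake. A heavy meson was then found to produce a boom and no wake, at leading order in the wave-number $k$ \cite{GPYmeson}. Gubser and Yarom \cite{GY} treated a generic probe. They showed that the response consists of first order viscous hydrodynamics, a non-hydrodynamical stress $\F_{ij}$ which shifts the source term, and corrections of higher order in $k$. They computed $\F_{ij}$ at lowest order. They also gave a sufficient condition for the wake to be absent at leading order, and this condition is met by mesons and baryons.

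Later work went further in two directions. For the trailing string, Hong, Teaney and Chesler \cite{HTC,Hong} obtained the next order of the source term by fitting to numerical solutions. Their fits support the expectation, stated in \cite{CY}, that the source term is analytic at small momentum. In the absence of a probe, Bu and Lublinsky \cite{BL} resummed the linearized constitutive relations to all orders. That construction has been used to study the drag on a slow quark in a flowing plasma \cite{RS}, and it has been extended to charged plasmas (see \cite{Charged} for recent work). For any given probe one can also integrate decoupled equations for gauge invariant fields, one helicity at a time \cite{KI,CY}. This yields the response, but it does not separate out the source term or show that it is local, because the helicity projectors are singular at $\vec k=0$. We know of no determination of the source term for a generic probe beyond the order reached in \cite{GY}.

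Here we determine it exactly. The higher orders change the answer to the question of which probes leave a wake. Inside a wake the frequency scales as $k^2$, so a term which looks subleading in an expansion at fixed $\omega/k$ can dominate at large distances. This is what happens for mesons and baryons.

Our method combines three known ideas: the nested form of the Einstein equations in Bondi gauge \cite{Bondi}, the observation of \cite{BL} that constitutive relations follow from a subset of those equations, and the use of adjoint equations in black hole perturbation theory (see for example \cite{Wald}). The results are stated in section~\ref{S:Summary}. We derive the exact decomposition in section~\ref{S:Exact}, and treat the gradient expansion and the wake in section~\ref{S:Long}. Section~\ref{S:Examples} contains applications to strings and point particles. Three calculations are placed in appendices.

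\section{Summary of results}
\label{S:Summary}

We adopt the conventions of \cite{GY}, in units where $\pi T=1$. The background is
\begin{equation}
 ds^2=\frac{L^2}{z^2}\left(-h\,dt^2+d\vec x^{\,2}+\frac{dz^2}{h}\right),\qquad h=1-z^4\,,
\end{equation}
and the probe has a conserved stress tensor $J_{\mu\nu}$, normalized by
\begin{equation}
 R_{\mu\nu}-\frac12RG_{\mu\nu}-\frac{6}{L^2}G_{\mu\nu}=\frac{\kappa_5^2}{L^3}J_{\mu\nu}\,.
\end{equation}
The indices $m,n$ run from $0$ to $3$, the indices $i,j,l$ run from $1$ to $3$, and $x^5=z$. Fourier modes are proportional to $e^{-i\omega t+i\vec k\cdot\vec x}$, and $k^2$ always means $k_ik_i$. The symmetric traceless part of $X_{ij}$ is written $X_{(ij)}$. The coefficient of $z^a$ in the expansion of $J_{\mu\nu}$ near the boundary is $J^{(a)}_{\mu\nu}$. The finite part $\fp[\,\cdot\,]$ is the constant term in an expansion in powers of $z$ and $\ln z$.

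Let $\langle\delta T_{mn}\rangle$ be the boundary stress tensor with the thermal bath and the divergent contact terms removed, as in section~3 of \cite{GY}. It is shown there that
\begin{equation}
\label{E:Ward}
 ik^m\langle\delta T_{mn}\rangle=J^{(3)}_{n5}\,,\qquad \langle\delta T^m_m\rangle=J^{(2)}_{55}\,.
\end{equation}
Five more relations are needed to determine $\langle\delta T_{mn}\rangle$.

To state them we introduce the ingoing time $u=t-z_*$, where $z_*=\int_0^zd\zeta/h$. In the coordinates $(u,\vec x,z)$, and after Fourier transforming in $u$, the components of the source which we need are
\begin{equation}
\label{E:Ingoing}
\begin{gathered}
 \J_{ij}=e^{-i\omega z_*}J_{ij}\,,\qquad
 \J_{iz}=e^{-i\omega z_*}\left(J_{i5}+\frac{J_{i0}}{h}\right),\\
 \J_{zz}=e^{-i\omega z_*}\left(J_{55}+\frac{2J_{05}}{h}+\frac{J_{00}}{h^2}\right).
\end{gathered}
\end{equation}
Let $M$ be the linear map on symmetric traceless tensors given by
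\begin{equation}
 (MX)_{ij}=k_{(i}X_{j)l}k_l\,.
\end{equation}
Its eigenvalues on tensors of helicity two, one and zero are $0$, $k^2/2$ and $2k^2/3$. We define a function $\psi(z)$, which also depends on $\omega$, $k^2$ and $M$, by
\begin{equation}
\label{E:psi}
\begin{gathered}
 h\psi'=2i\omega\psi-\int_z^1d\zeta\,K(z,\zeta)\,\psi(\zeta)\,,\qquad \psi(0)=1\,,\\
 K(z,\zeta)=3i\omega\frac{z^3}{\zeta^4}+(k^2-2M)\frac{z^3}{\zeta^3}+\frac M2\left(1+\frac{3z^4}{\zeta^4}\right),
\end{gathered}
\end{equation}
with $e^{-2i\omega z_*}\psi$ continuous at the horizon. From it we construct
\begin{equation}
\label{E:phichi}
\begin{gathered}
 \phi(z)=\frac12\int_z^1d\zeta\left(1+\frac{3z^4}{\zeta^4}\right)\psi\,,\qquad \Gamma=\phi(0)=\frac12\int_0^1d\zeta\,\psi\,,\\
 \chi(z)=-\frac z6\int_z^1d\zeta\left(1+\frac{2z^3}{\zeta^3}-\frac{3z^4}{\zeta^4}\right)\psi\,.
\end{gathered}
\end{equation}
None of these functions depends on the probe. A subscript $\perp$ or $\parallel$ on them means that $M$ is replaced by $k^2/2$ or $2k^2/3$.

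Our first main result is that, in the probe approximation,
\begin{equation}
\label{E:Main}
 \langle\delta T_{mn}\rangle=T^{\rm hydro}_{mn}+\F_{mn}
\end{equation}
with no corrections. The first term is defined by
\begin{equation}
\label{E:Hydro}
\begin{gathered}
 T_{\rm hydro}^{00}=\epsilon\,,\qquad T_{\rm hydro}^{0i}=S_i\,,\qquad
 T_{\rm hydro}^{ij}=\frac13\epsilon\,\delta_{ij}-\Gamma\,ik_{(i}S_{j)}\,,\\
 ik^mT^{\rm hydro}_{mn}=f_n\equiv J^{(3)}_{n5}-ik^m\F_{mn}\,.
\end{gathered}
\end{equation}
The second has $\F_{0m}=0$, $\F_{ll}=J_{55}^{(2)}$ and
\begin{equation}
\label{E:F}
 \F_{(ij)}=\fp\left[\int_z^1\frac{d\zeta}{\zeta^3}\Big(\psi\,\J_{(ij)}-\phi\,ik_{(i}\J_{j)z}+\chi\,k_{(i}k_{j)}\J_{zz}\Big)\right]+c_{ij}+\Gamma d_{ij}\,.
\end{equation}
The tensors $c_{ij}$ and $d_{ij}$ are contact terms. By this we mean that they are polynomial in $\omega$ and $\vec k$, and linear in the coefficients $J^{(a)}_{\mu\nu}$ with $a\le2$. We call a source \emph{string-like} if $J^{(a)}_{\mu\nu}=0$ for $a\le0$ and $J^{(2)}_{mn}=J^{(2)}_{55}=0$. Trailing strings, mesons, baryons, point particles and all sources which avoid the boundary are string-like. For such sources
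\begin{equation}
\label{E:Contact}
 c_{ij}=0\,,\qquad d_{ij}=-ik_{(i}J^{(2)}_{j)5}-\frac13k_{(i}k_{j)}J^{(1)}_{55}\,.
\end{equation}
Equation \eqref{E:Main} holds for all $\vec k$ and all ${\rm Im}\,\omega>-2\pi T$, away from the poles of $\psi$. There are no such poles in the complex domain
\begin{equation}
\label{E:Domain}
 |\omega|\le\frac{\pi T}{5}\,,\qquad |k^2|\le\frac{(\pi T)^2}{2}\,.
\end{equation}
As a consequence, the gradient expansion of $\F_{ij}$ converges for a localized source. At lowest order $\psi=1$ and $\Gamma=1/2\pi T$, and we recover the result of \cite{GY}. The next two orders are given in \eqref{E:Expansion}. The function $\Gamma$ is equivalent to the two viscosity functions of \cite{BL}. What is new is \eqref{E:F}.

Our second main result concerns a string-like source moving steadily along the $x^1$ axis with speed $0<v<1$, so that $\omega=vk_1$. Its momentum density and its radial flux of momentum are
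\begin{equation}
\label{E:pPhi}
 p_i=-\frac{\J_{iz}}{z^3}\,,\qquad \Phi_i=\frac{h}{z^3}\,e^{-i\omega z_*}J_{i5}\,.
\end{equation}
Let $\Phi^H_i=\Phi_i(1)$ be the flux into the horizon, and define
\begin{equation}
\label{E:W}
 W_i=\Phi_i^H+\fp\left[\int_z^1d\zeta\left(\Big(\frac12k^2\phi_\perp-i\omega\psi_\perp\Big)p_i-\psi_\perp'\big(\Phi_i-\Phi_i^H\big)\right)\right].
\end{equation}
We say that there is no wake if the coarse-grained vorticity $\nabla\times\vec S$ decays faster than every power of the distance from the source. \emph{There is no wake if and only if $\vec k\times\vec W$ vanishes identically on the diffusion pole $i\omega=\frac12\Gamma_\perp k^2$.} On this pole, with $\vec k_\perp=(k_2,k_3)$ and $D=1/4\pi T$,
\begin{equation}
\label{E:WPole}
 W_i=\Phi^H_i-Dk_\perp^2Q_i+\Ord(k_\perp^3)\,,\qquad Q_i=\int_0^1dz\,(1-h)\,p_i\Big|_{\vec k=0}\,.
\end{equation}
The condition of \cite{GY} is the vanishing of $\Phi_i^H$ through first order in $k$. The term proportional to $Q_i$ is present even if the source stays away from the horizon. In that case the coarse-grained energy flux at a distance $s=vt-x^1$ behind the source is
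\begin{equation}
\label{E:Momentumless}
 S_1=-\frac{vTQ_1}{s^2}\,(1-w)\,e^{-w}+\Ord(s^{-5/2})\,,\qquad w=\frac{\pi Tv\,x_\perp^2}{s}\,,
\end{equation}
as $s\to\infty$ with $w$ bounded. We will show that $Q_1>0$ for every rigidly moving meson or baryon.

These results rest on the following assumptions.
\begin{enumerate}
\item The source is conserved. Near the boundary it has an expansion in integer powers $z^a$ with $a\ge-1$. At intermediate $z$ it may have integrable singularities or delta functions.
\item The source and the metric response are smooth at the future horizon in ingoing coordinates. This is the infalling boundary condition.
\item For the statements about convergence and about wakes, the source is localized in the sense of \cite{GY}. That is, $J_{\mu\nu}=\Delta(\omega,\vec k)\,j_{\mu\nu}$, where $j_{\mu\nu}$ is analytic in a polydisc around $\omega=\vec k=0$ and satisfies the first two assumptions uniformly there. We suppress the overall factor $\Delta$, which is $2\pi\delta(\omega-vk_1)$ for steady motion.
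\end{enumerate}

\section{The boundary stress tensor at arbitrary momentum}
\label{S:Exact}

In this section we derive \eqref{E:Main}. In section~\ref{SS:Bondi} we isolate a closed subset of the linearized Einstein equations. In section~\ref{SS:Adjoint} we construct $\psi$, which solves the adjoint problem. In section~\ref{SS:Green} we pair the two and integrate from the horizon to the boundary.

\subsection{Metric perturbations in Bondi gauge}
\label{SS:Bondi}

We write the perturbed metric as
\begin{equation}
\label{E:Metric}
 ds^2=\frac{L^2}{z^2}\left(-h\,du^2-2\,du\,dz+d\vec x^{\,2}+\frac{\kappa_5^2}{2L^3}H_{\mu\nu}dx^\mu dx^\nu\right)
\end{equation}
and impose $H_{zz}=H_{zi}=H_{ll}=0$. Appendix~\ref{A:Contact} shows that this gauge can be reached without changing the boundary metric or spoiling smoothness at the horizon. From the remaining components we form three symmetric traceless tensors, whose indices we suppress:
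\begin{equation}
 H=H_{ij}\,,\qquad Y=ik_{(i}H_{j)u}\,,\qquad Z=-k_{(i}k_{j)}H_{uz}\,.
\end{equation}
The $(ij)$, $zi$ and $zz$ Einstein equations, derived in appendix~\ref{A:EOM}, imply
\begin{subequations}
\label{E:EOM}
\begin{align}
 \left(\frac{hH'}{z^3}\right)'+\frac{2i\omega H'}{z^3}-\left(\frac{3i\omega}{z^4}+\frac{k^2-2M}{z^3}\right)H+2\left(\frac{Y}{z^3}\right)'-\frac{2Z}{z^3}&=-\frac{4}{z^3}\J_{(ij)}\,,\label{E:EOMa}\\
 \left(\frac{Y'}{z^3}\right)'+\frac{MH'}{z^3}-\frac{Z'}{z^3}-\frac{3Z}{z^4}&=-\frac{4}{z^3}\,ik_{(i}\J_{j)z}\,,\label{E:EOMb}\\
 \frac{6Z'}{z^4}&=-\frac{4}{z^3}\,k_{(i}k_{j)}\J_{zz}\,.\label{E:EOMc}
\end{align}
\end{subequations}
No expansion in momentum has been made. The component $H_{uu}$ does not appear. The direction of $\vec k$ enters the left hand sides only through $M$, whose entries are polynomials in $k_i$, so we will not need helicity projectors.

\subsection{The adjoint solution}
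\label{SS:Adjoint}

Let us first replace $M$ by a complex number $\mu$ and normalize the solution of \eqref{E:psi} at the horizon. Writing it as $e^{2i\omega z_*}\hat\psi$ with $\hat\psi(1)=1$, we obtain the Volterra equation
\begin{equation}
\label{E:Volterra}
 \hat\psi(z)=1+\int_z^1\frac{dz'}{h(z')}\int_{z'}^1d\zeta\,K(z',\zeta)\,e^{2i\omega(z_*(\zeta)-z_*(z'))}\,\hat\psi(\zeta)\,.
\end{equation}
The function $z_*+\frac14\ln(1-z)$ is bounded. Hence, for $\omega$ in any compact subset of ${\rm Im}\,\omega>-2$, there are constants $N_0$ and $0\le\beta<1$ such that
\begin{equation}
\label{E:ExpBound}
 \left|e^{2i\omega(z_*(\zeta)-z_*(z))}\right|\le N_0\left(\frac{1-z}{1-\zeta}\right)^{\beta}\qquad\text{for }z\le\zeta<1\,.
\end{equation}
The right hand side increases with $\zeta$, and its mean over $(z,1)$ is $N_0/(1-\beta)$. The modulus of each term of $K$ decreases with $\zeta$. The mean of the product of an increasing and a decreasing function is at most the product of their means, so
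\begin{equation}
\label{E:nu}
\begin{gathered}
 \frac1h\int_z^1d\zeta\left|K\,e^{2i\omega(z_*(\zeta)-z_*(z))}\right|\le\nu(z)\,,\\
 \nu(z)=\frac{N_0}{1-\beta}\left(|\omega|\frac{1-z^3}{1-z^4}+|k^2-2\mu|\frac{z}{2(1+z^2)}+\frac{|\mu|}{2}\right).
\end{gathered}
\end{equation}
The function $\nu$ is bounded on $[0,1]$. By induction, the $n$'th term in the iterative solution of \eqref{E:Volterra} is at most $(\int_z^1\nu)^n/n!$ in modulus. The series therefore converges uniformly on $[0,1]$ to the unique continuous solution. This solution is analytic in $\omega$ for ${\rm Im}\,\omega>-2$, is entire in $k^2$ and $\mu$, and obeys
\begin{equation}
\label{E:psiBound}
 |\hat\psi(0)-1|\le\exp\left(\int_0^1dz\,\nu\right)-1\,.
\end{equation}
Since $\hat\psi$ is entire in $\mu$, we may substitute the matrix $M$ into its power series. We then set
\begin{equation}
\label{E:psiNorm}
 \psi(z)=e^{2i\omega z_*}\,\hat\psi(z)\,\hat\psi(0)^{-1}\,.
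\end{equation}
This is meromorphic in $\omega$ and $k_i$. It has poles only where $\hat\psi(0)$ vanishes for one of the three eigenvalues of $M$. All the matrices we use are functions of $M$, so they commute.

Next we define
\begin{equation}
 A=-\int_z^1d\zeta\left(\frac{3i\omega}{\zeta^4}+\frac{k^2-2M}{\zeta^3}\right)\psi\,,\qquad
 B=6\int_z^1\frac{d\zeta}{\zeta^4}\,\psi\,,\qquad
 C=\frac{\phi}{z^3}+\frac{6\chi}{z^4}\,.
\end{equation}
Equation \eqref{E:psi} and the derivatives of \eqref{E:phichi} become
\begin{equation}
\label{E:ABC}
 z^3A=h\psi'-2i\omega\psi+M\phi\,,\qquad z^3B=\phi'+2\psi\,,\qquad C'=\frac{3\phi}{z^4}-\frac{2\psi}{z^3}\,.
\end{equation}
Near the horizon $h\psi$, $\phi$, $A$, $B$ and $C$ are all $\Ord\big((1-z)^{1+{\rm Im}\,\omega/2}\big)$, so they vanish there.

To find the behavior near the boundary, put $\varpi=z^3A+i\omega\psi$. Then
\begin{equation}
 h\psi'=\varpi+i\omega\psi-M\phi\,,\qquad
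 \varpi'=\frac{3\varpi}{z}+i\omega\psi'+(k^2-2M)\psi\,,\qquad
 \phi''=\frac{3\phi'}{z}-2\psi'\,.
\end{equation}
This is a first order system for $(\psi,\phi,\varpi,\phi')$ with a regular singular point at $z=0$. The exponents are $0,0,3,3$ for all momenta. In the Frobenius series, logarithms and new integration constants first appear at order $z^3$ in $\varpi$ and $\phi'$, and hence at order $z^4$ in $\psi$ and $\phi$. Every lower coefficient is linear in $\psi(0)=1$ and $\phi(0)=\Gamma$, with coefficients polynomial in the momenta. In particular,
\begin{equation}
\label{E:NearBoundary}
\begin{gathered}
 \psi=1+(i\omega-M\Gamma)z+\Ord(z^2)\,,\qquad \phi=\Gamma+\Ord(z^2)\,,\\
 z^3(A,B,C)=(-i\omega,\,2,\,-\Gamma)+\Ord(z)\,.
\end{gathered}
\end{equation}

\subsection{The exact constitutive relation}
\label{SS:Green}

Consider the combination
\begin{equation}
\label{E:I}
 \I=\frac{h\psi H'-\phi Y'}{z^3}-AH+BY+CZ\,.
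\end{equation}
Differentiating it and using \eqref{E:ABC} gives
\begin{multline}
 \I'=\psi\left(\frac{hH'}{z^3}\right)'-\phi\left(\frac{Y'}{z^3}\right)'+\frac{2i\omega\psi-M\phi}{z^3}H'-\left(\frac{3i\omega}{z^4}+\frac{k^2-2M}{z^3}\right)\psi H\\
 +2\psi\left(\frac{Y}{z^3}\right)'+\left(\frac{\phi}{z^3}+\frac{6\chi}{z^4}\right)Z'+\left(\frac{3\phi}{z^4}-\frac{2\psi}{z^3}\right)Z\,.
\end{multline}
This is $\psi$ times the left hand side of \eqref{E:EOMa}, minus $\phi$ times that of \eqref{E:EOMb}, plus $\chi$ times that of \eqref{E:EOMc}. The perturbation is smooth at the horizon and its coefficients in \eqref{E:I} vanish there, so $\I(1)=0$. Therefore
\begin{equation}
\label{E:Integrated}
 \I(z)=4\int_z^1\frac{d\zeta}{\zeta^3}\Big(\psi\,\J_{(ij)}-\phi\,ik_{(i}\J_{j)z}+\chi\,k_{(i}k_{j)}\J_{zz}\Big)\,.
\end{equation}

It remains to evaluate $\I$ at the boundary. If the source is $\Ord(z^3)$, then $H=z^4\langle\delta T_{(ij)}\rangle+\ldots$ and $Y=-z^4\,ik_{(i}S_{j)}+\ldots$, and only the first term of \eqref{E:I} survives as $z\to0$. A more singular source adds contact terms. In appendix~\ref{A:Contact} we show that in all cases
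\begin{equation}
\label{E:FiniteI}
 \frac14\fp[\I]=\langle\delta T_{(ij)}\rangle+\Gamma\,ik_{(i}S_{j)}-c_{ij}-\Gamma d_{ij}\,,
\end{equation}
and that string-like sources obey \eqref{E:Contact}. Equating \eqref{E:FiniteI} with the finite part of \eqref{E:Integrated} gives
\begin{equation}
 \langle\delta T_{(ij)}\rangle=-\Gamma\,ik_{(i}S_{j)}+\F_{(ij)}\,.
\end{equation}
These are the five missing relations. Together with \eqref{E:Ward} they establish \eqref{E:Main}.

We can now solve \eqref{E:Hydro}. The tensor $ik_{(i}S_{j)}$ has helicity one when $\vec S$ is transverse and helicity zero when $\vec S$ is longitudinal. Hence
\begin{equation}
\label{E:Solution}
 \epsilon=\frac{i\vec k\cdot\vec f-i\omega f_0+\frac23\Gamma_\parallel k^2f_0}{\D_\parallel}\,,\qquad
 \vec k\cdot\vec S=\omega\epsilon+if_0\,,\qquad
 \vec k\times\vec S=\frac{\vec k\times\vec f}{\D_\perp}\,,
\end{equation}
where
\begin{equation}
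 \D_\parallel=\omega^2-\frac13k^2+\frac23i\omega\Gamma_\parallel k^2\,,\qquad
 \D_\perp=-i\omega+\frac12\Gamma_\perp k^2\,.
\end{equation}

\section{Large distance asymptotics}
\label{S:Long}

We now turn to small momenta. Sections~\ref{SS:Convergence} and~\ref{SS:Orders} deal with the gradient expansion for a general localized source. Sections~\ref{SS:Wake} and~\ref{SS:Momentumless} deal with the wake of a steadily moving one.

\subsection{Convergence of the gradient expansion}
\label{SS:Convergence}

Since $1/h\le1/(1-z)$, the bound \eqref{E:ExpBound} holds with $N_0=1$ and $\beta=2|\omega|$ whenever $|\omega|<1/2$. For each of the three eigenvalues of $M$ we have $\frac14|k^2-2\mu|\ln2+\frac12|\mu|\le\frac25|k^2|$. Integrating \eqref{E:nu}, we find that in the domain \eqref{E:Domain}
\begin{equation}
 \int_0^1dz\,\nu\le\frac{|\omega|+\frac25|k^2|}{1-2|\omega|}\le\frac23<\ln2\,.
\end{equation}
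By \eqref{E:psiBound}, the matrix $\hat\psi(0)$ is then invertible. So $\psi$, $\phi$, $\chi$ and $\Gamma$ are analytic functions of $\omega$ and $k_i$ throughout \eqref{E:Domain}. We do not claim that this domain is the largest possible.

The finite part in \eqref{E:F} is obtained by subtracting finitely many powers of $\zeta$ from the integrand and integrating them explicitly. Their coefficients are analytic in the momenta. What remains is analytic and has an integrable bound, locally uniformly in the momenta. Near the boundary this follows from the Frobenius series, and near the horizon from $\psi=\Ord((1-z)^{-\beta})$. Thus $\F_{ij}$ is analytic. Its Taylor series converges in every polydisc around the origin which lies in \eqref{E:Domain} and in which the source is analytic. The same is true of $f_n$. This proves, for a generic probe, the analyticity expected in \cite{CY,HTC}.

\subsection{Two orders beyond viscous hydrodynamics}
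\label{SS:Orders}

The Taylor coefficients follow by iterating \eqref{E:psi}, counting $\omega$ as $\Ord(k)$ and $M$ as $\Ord(k^2)$. To the accuracy needed for two orders of corrections to $\F_{ij}$,
\begin{subequations}
\label{E:Expansion}
\begin{align}
 \psi&=1+i\omega\psi_1-\omega^2\psi_2-\frac14(k^2-2M)\ln(1+z^2)-\frac12Mz+\Ord(k^3)\,,\\
 \phi&=\frac h2+\frac{i\omega}{2}\left(h\psi_1+1-z+\frac{z^2-z^4}{2}+\frac h2\ln\frac{1+z^2}{2}\right)+\Ord(k^2)\,,\\
 \chi&=-\frac16z(1-z)(1-z^3)+\Ord(k)\,.
\end{align}
\end{subequations}
Here $\psi_1$ and $\psi_2$ vanish at $z=0$ and solve $h\psi_1'=1+z^3$ and $h\psi_2'=2\psi_1-3z^3\int_z^1d\zeta\,\psi_1/\zeta^4$. An integration by parts gives
\begin{equation}
 3z^3\int_z^1\frac{d\zeta}{\zeta^4}\,\psi_1=(1-z^3)\psi_1+\frac{z-z^3}{2}-\frac{z^3}{2}\ln\frac{1+z^2}{2}\,,
\end{equation}
which we have also used in evaluating $\phi$. It follows that
\begin{equation}
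 \psi_1=z_*-\frac14\ln h\,,\qquad
 \psi_2=\frac12\psi_1^2-\frac14\ln(1+z^2)+\frac12\int_0^zd\zeta\,\frac{\zeta^3}{h}\ln\frac{1+\zeta^2}{2}\,.
\end{equation}

As a check we integrate $\psi$ over $z$. The result is
\begin{equation}
\label{E:GammaSeries}
\begin{aligned}
 4\Gamma_\perp&=2+(2-\ln2)\,i\omega-\frac14k^2-2\omega^2\int_0^1dz\,\psi_2+\Ord(k^3)\,,\\
 4(\Gamma_\perp-\Gamma_\parallel)&=\frac{5-\pi-2\ln2}{12}\,k^2+\Ord(k^3)\,.
\end{aligned}
\end{equation}
These two combinations are the functions $\eta$ and $k^2\zeta$ of \cite{BL}. The four coefficients displayed in closed form agree with the ones found there.

\subsection{The condition for a wake}
\label{SS:Wake}

By \eqref{E:Solution}, the vorticity is determined by the transverse part of $\vec f$. Let $\simeq$ denote equality up to a multiple of $k_i$. For any symmetric traceless $X_{ij}$ and any vector $V_i$,
\begin{equation}
 k_j(MX)_{ij}\simeq\frac12k^2\,k_jX_{ij}\,,\qquad k_j\,k_{(i}V_{j)}\simeq\frac12k^2V_i\,.
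\end{equation}
For a string-like source, \eqref{E:F} and \eqref{E:Contact} then give
\begin{equation}
\label{E:fT}
 f_i\simeq J^{(3)}_{i5}-\frac12\Gamma_\perp k^2J^{(2)}_{i5}+\fp\left[\int_z^1d\zeta\left(\frac12k^2\phi_\perp p_i-\psi_\perp\frac{ik_j\J_{ij}}{\zeta^3}\right)\right].
\end{equation}
In the variables \eqref{E:pPhi}, conservation of the momentum of the source reads
\begin{equation}
\label{E:MomentumCons}
 -i\omega p_i+\Phi_i'+\frac{ik_j\J_{ij}}{z^3}=0\,.
\end{equation}
We use this to eliminate $\J_{ij}$ from \eqref{E:fT}, and we integrate $\psi_\perp(\Phi_i-\Phi_i^H)'$ by parts. The boundary term at the horizon vanishes, because $\Phi_i-\Phi_i^H=\Ord(1-z)$. Near $z=0$ we have $\Phi_i=J^{(2)}_{i5}/z+J^{(3)}_{i5}-i\omega J^{(2)}_{i5}+\Ord(z)$, and so by \eqref{E:NearBoundary}
\begin{equation}
 \fp[\psi_\perp\Phi_i]=J^{(3)}_{i5}-\frac12\Gamma_\perp k^2J^{(2)}_{i5}\,.
\end{equation}
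This cancels the first two terms of \eqref{E:fT}. We are left with $f_i\simeq W_i$, where $W_i$ is the analytic function defined in \eqref{E:W}. The vorticity is therefore $i\vec k\times\vec W/\D_\perp$.

Now set $\omega=vk_1$. At the origin $\partial\D_\perp/\partial k_1=-iv$, so near the origin the zeros of $\D_\perp$ form an analytic surface
\begin{equation}
\label{E:kappa}
 k_1=\kappa(\vec k_\perp)=-\frac{iD}{v}k_\perp^2+\Ord(k_\perp^4)\,.
\end{equation}
On this surface $\omega$ and $\psi_\perp'$ are $\Ord(k_\perp^2)$. Equation \eqref{E:MomentumCons} shows that $\Phi_i$ is independent of $z$ at $\vec k=0$, so the last term in \eqref{E:W} is $\Ord(k_\perp^3)$. The coefficient of $p_i$ is $Dk_\perp^2(h-1)+\Ord(k_\perp^4)$. This proves \eqref{E:WPole}.

To pass to position space we coarse-grain: we multiply by a smooth function of $\vec k$ which equals one near the origin and is supported in a sufficiently small ball. Let $\mathcal{N}(\vec k)$ be analytic. In appendix~\ref{A:Fourier} we prove the following two statements about the coarse-grained Fourier transform of $\mathcal{N}/\D_\perp$. If $\mathcal{N}$ vanishes on \eqref{E:kappa}, the transform decays faster than every power of the distance. If instead the Taylor series of $\mathcal{N}(\kappa,\vec k_\perp)$ starts with a homogeneous polynomial $g_n(\vec k_\perp)$ of degree $n$, then as $s\to\infty$ the transform is
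\begin{equation}
\label{E:Tail}
 g_n(-i\nabla_\perp)\,\G+\Ord(s^{-(n+3)/2})\,,\qquad \G=\frac{1}{4\pi Ds}\exp\left(-\frac{vx_\perp^2}{4Ds}\right),
\end{equation}
uniformly in $\vec x_\perp$. The first term is $s^{-(n+2)/2}$ times a function of $\vec x_\perp/\sqrt s$ which is not identically zero. Taking $\mathcal{N}$ to be the components of $i\vec k\times\vec W$ proves the criterion stated in section~\ref{S:Summary}, and gives the shape of the wake whenever there is one.

\subsection{Sources which do not reach the horizon}
\label{SS:Momentumless}

Suppose that $J_{\mu\nu}$ vanishes near the horizon, so that $\Phi_i^H=0$. At $\vec k=0$, conservation makes the flux $hJ_{m5}/z^3$ independent of $z$, and hence zero. Thus $f_m$ and $W_i$ are $\Ord(k)$. We separate the flux into diffusion and sound parts in the manner of \cite{CY}. Substituting $k_1=\frac iv(\D_\perp-\frac12\Gamma_\perp k^2)$ in the transverse projector, we find
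\begin{equation}
\label{E:Split}
 S_1=\frac{1}{\D_\perp}\left(W_1+\frac{i\Gamma_\perp}{2v}\,\vec k\cdot\vec W\right)+\frac{1}{k^2}\left(k_1\,\vec k\cdot\vec S-\frac iv\,\vec k\cdot\vec W\right).
\end{equation}
On the pole, the numerator of the first term is $-Dk_\perp^2Q_1+\Ord(k_\perp^3)$. By \eqref{E:Tail}, this term contributes $DQ_1\nabla_\perp^2\G+\Ord(s^{-5/2})$. By \eqref{E:Solution}, the second term is an analytic function of order $k^4$ divided by $k^2\D_\parallel$. Appendix~\ref{A:Fourier} shows that it contributes $\Ord(s^{-3}\ln s)$ when $x_\perp=\Ord(\sqrt s)$, for subsonic and supersonic motion alike. Evaluating the Laplacian gives \eqref{E:Momentumless}.

The profile $(1-w)e^{-w}$ integrates to zero over the transverse plane. For $Q_1>0$ the fluid near the axis moves away from the source, and a surrounding sheath moves toward it. Momentumless wakes of this kind are known from the theory of self-propelled bodies \cite{BZ}. In momentum space the wake is $-Dk_\perp^2Q_1/(-i\omega+Dk_\perp^2)$. At fixed $\omega/k$ this is $\Ord(k)$, one order beyond the terms kept in \cite{GPYmeson,GY}. Those terms are homogeneous of degree zero in $k$ and fall off as the inverse cube of the distance. Far behind the source, they are smaller than \eqref{E:Momentumless}.

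\section{Strings and point particles}
\label{S:Examples}

We apply these results to three kinds of probe. Throughout, $\tau=L^2/2\pi\alpha'=\sqrt\lambda/2\pi$.

\subsection{Mesons and baryons}

Consider a string which stays away from the horizon and moves rigidly:
\begin{equation}
 X^\mu=\big(t,\;vt+x(\sigma),\;\vec y(\sigma),\;z(\sigma)\big)\,.
\end{equation}
In this subsection primes denote $\sigma$ derivatives. The Nambu-Goto Lagrangian is
\begin{equation}
 \mathcal{L}=-\frac{\tau}{z^2}\sqrt{(h-v^2)\Lambda+hx'^2}\,,\qquad \Lambda=\vec y\,'^2+\frac{z'^2}{h}\,.
\end{equation}
Since $\Phi_i=0$ at $\vec k=0$, the density $p_1$ reduces there to $-J_{01}/z^3h$, which is the canonical momentum per unit $z$. The canonical momentum per unit $\sigma$ is $\partial\mathcal{L}/\partial v$, so
\begin{equation}
\label{E:Qstring}
 Q_1=\int d\sigma\,z^4\,\frac{\partial\mathcal{L}}{\partial v}=\tau v\int d\sigma\,\frac{z^2\Lambda}{\sqrt{(h-v^2)\Lambda+hx'^2}}>0\,.
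\end{equation}
This covers the mesons of \cite{Mesons} at any orientation. A baryon \cite{Baryon} consists of several such strings joined at a vertex which is treated as a point mass in $AdS_5$. Each string contributes as in \eqref{E:Qstring}, and the momentum of the vertex is also positive. So every one of these configurations has the wake \eqref{E:Momentumless}, at every non-zero velocity for which it exists.

If the quark and antiquark are separated by a distance $\ell$ perpendicular to the velocity, the integral can be done in closed form. In this case $x'=0$, and the force between the quarks is the conserved quantity
\begin{equation}
 f_{q\bar q}=-\frac{\partial\mathcal{L}}{\partial y'}=\frac{\tau\sqrt{h-v^2}}{z^2}\frac{y'}{\sqrt\Lambda}=\frac{\tau\sqrt{h(z_m)-v^2}}{z_m^2}\,,
\end{equation}
where $z_m$ is the deepest point of the string. The integrand of \eqref{E:Qstring} is then $\tau y'/f_{q\bar q}$, so $Q_1=\tau^2v\ell/f_{q\bar q}$. Restoring the temperature,
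\begin{equation}
 S_1=-\frac{\pi^2\lambda T^5v^2\ell}{4f_{q\bar q}}\,\frac{(1-w)\,e^{-w}}{s^2}+\Ord(s^{-5/2})\,.
\end{equation}
This wake is of order $\sqrt\lambda\,N^0$, the same as the sonic boom. It is distinct from the effect of the drag force on a meson \cite{Dusling}, which is of order $1/N^2$ and lies outside the probe approximation.

\subsection{The trailing string}

In ingoing coordinates the trailing string is $\vec X=\vec v\,(u+\arctan z)$. Its stress tensor is listed, for example, in \cite{HTC}. With $\gamma=(1-v^2)^{-1/2}$ it gives $J^{(3)}_{i5}=\tau\gamma v_i$, $J^{(2)}_{i5}=0$, $J^{(1)}_{55}=-\tau/\gamma$ and
\begin{equation}
 \big(\J_{ij},\,\J_{iz},\,\J_{zz}\big)=\tau\gamma\,z\,e^{-i\omega\arctan z}\left(v_iv_j,\;-\frac{v_i}{1+z^2},\;\frac{v^2}{(1+z^2)^2}\right).
\end{equation}
The exact non-hydrodynamical stress is therefore
\begin{multline}
\label{E:Ftrailing}
 \F_{ij}=\tau\gamma\,\fp\left[\int_z^1\frac{d\zeta}{\zeta^2}\,e^{-i\omega\arctan\zeta}\left(\psi\,v_{(i}v_{j)}+\frac{\phi\,ik_{(i}v_{j)}}{1+\zeta^2}+\frac{v^2\chi\,k_{(i}k_{j)}}{(1+\zeta^2)^2}\right)\right]\\
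 +\frac{\tau}{3\gamma}\Gamma_\parallel\,k_{(i}k_{j)}\,.
\end{multline}
To expand it, note that $(\psi_1-\arctan z)'=z^2/[(1-z)(1+z^2)]$. Integrating by parts, $\int_0^1dz\,(\psi_1-\arctan z)/z^2=\frac12\ln2$. The other integrals are elementary, and
\begin{equation}
\label{E:Ffirst}
 \F_{ij}=\tau\gamma\left[\left(-1+\frac{\ln2}{2}\,i\omega\right)v_{(i}v_{j)}-ik_{(i}v_{j)}\right]+\Ord(k^2)\,.
\end{equation}

In \cite{HTC,Hong} the non-hydrodynamical stress is written as $\tau\gamma(\varphi_1v_{(i}v_{j)}+2\varphi_2\,ik_{(i}v_{j)})$, relative to a constitutive relation which contains no time derivatives. To convert to that convention, we insert $i\omega S_j=\frac13ik_j\epsilon-\tau\gamma v_j+\ldots$ into the term of \eqref{E:Hydro} which comes from the $\Ord(\omega)$ part of \eqref{E:GammaSeries}. This adds $\frac14(2-\ln2)\,\tau\gamma\,ik_{(i}v_{j)}$ to \eqref{E:Ffirst}. At zero momentum we obtain
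\begin{equation}
 \varphi_1=-1\,,\qquad\frac{\partial\varphi_1}{\partial(i\omega)}=\frac{\ln2}{2}\approx0.347\,,\qquad\varphi_2=-\frac{2+\ln2}{8}\approx-0.337\,.
\end{equation}
The fitted values in table~I of \cite{Hong} are $-1$, $0.34$ and $-0.33$. They agree with ours to within one unit in the last quoted digit.

\subsection{Point particles}

A massless particle of energy $E$ which falls radially from the boundary moves at constant $u$. Its only non-zero ingoing component is $\J_{uu}$. Hence $\F_{mn}=0$ exactly, and the response is hydrodynamical at all scales, with $f_0=-E$ and $\vec f=0$. From \eqref{E:Solution}, its energy density at $\omega=0$ is $2E\Gamma_\parallel$.

For a quark at rest only the last term of \eqref{E:Ftrailing} survives, and \eqref{E:Solution} gives $\epsilon=-\frac23\tau k^2\Gamma_\parallel$, again at $\omega=0$. The two energy densities are therefore related at any temperature by
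\begin{equation}
 \epsilon_{\rm quark}(\vec x)=\frac{\sqrt\lambda}{6\pi E}\,\nabla^2\int dt\,\epsilon_{\rm particle}(t,\vec x)\,.
\end{equation}
This relation tests \eqref{E:Main} and \eqref{E:Contact} far from the hydrodynamic regime. At zero temperature $\epsilon_{\rm particle}=E\,\delta(t-r)/4\pi r^2$ \cite{GY}. We obtain $\epsilon_{\rm quark}=\sqrt\lambda/12\pi^2r^4$, which is the known energy density around a static quark \cite{Friess}.

\appendix

\section{Linearized Einstein equations in Bondi gauge}
\label{A:EOM}

Write $G_{\mu\nu}=(L/z)^2\hat g_{\mu\nu}$. The conformal transformation law of the Ricci tensor gives
\begin{equation}
 R_{\mu\nu}+\frac{4}{L^2}G_{\mu\nu}=\hat R_{\mu\nu}+\frac3z\hat\nabla_\mu\hat\nabla_\nu z+\hat g_{\mu\nu}\left(\frac{\hat\nabla^2z}{z}-\frac{4(\hat g^{zz}-1)}{z^2}\right).
\end{equation}
The last bracket vanishes on the background, and so do the $zz$, $zi$ and $(ij)$ components of $\hat g_{\mu\nu}$. For these components, neither that bracket nor the trace of the source contributes at linear order. Let $\delta$ denote the variation under $\delta\hat g_{\mu\nu}=H_{\mu\nu}$. With the normalization \eqref{E:Metric}, the equations are
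\begin{equation}
\label{E:Linearized}
 \delta\hat R_{\mu\nu}+\frac3z\,\delta(\hat\nabla_\mu\hat\nabla_\nu z)=2\J_{\mu\nu}\,,
\end{equation}
where
\begin{equation}
\begin{aligned}
 2\,\delta\hat R_{\mu\nu}&=\hat\nabla^\rho\hat\nabla_\mu H_{\nu\rho}+\hat\nabla^\rho\hat\nabla_\nu H_{\mu\rho}-\hat\nabla^2H_{\mu\nu}-\hat\nabla_\mu\hat\nabla_\nu H^\rho_\rho\,,\\
 2\,\delta(\hat\nabla_\mu\hat\nabla_\nu z)&=-\hat g^{z\rho}\big(\hat\nabla_\mu H_{\nu\rho}+\hat\nabla_\nu H_{\mu\rho}-\hat\nabla_\rho H_{\mu\nu}\big)\,.
\end{aligned}
\end{equation}
The background $\hat g$ is the product of $\mathbb{R}^3$ and a two-dimensional metric with $\hat g^{uu}=0$, $\hat g^{uz}=-1$ and $\hat g^{zz}=h$. Put $U_i=H_{ui}$ and $b=-H_{uz}$. Then $H^\rho_\rho=2b$, $\hat\nabla^\rho H_{\rho z}=b'$ and $\hat\nabla^\rho H_{\rho i}=\partial_lH_{il}-U_i'$. One finds
\begin{equation}
\begin{aligned}
 \delta\hat R_{zz}&=0\,,\\
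 2\,\delta\hat R_{zi}&=-U_i''+\partial_lH_{il}'-\partial_ib'\,,\\
 2\,\delta\hat R_{(ij)}&=-(hH_{ij}')'+2\partial_uH_{ij}'-\partial_l\partial_lH_{ij}+2\partial_l\partial_{(i}H_{j)l}-2\partial_{(i}U_{j)}'-2\partial_{(i}\partial_{j)}b
\end{aligned}
\end{equation}
and
\begin{equation}
\begin{gathered}
 \delta(\hat\nabla_z\hat\nabla_zz)=-b'\,,\qquad
 2\,\delta(\hat\nabla_z\hat\nabla_iz)=U_i'-\partial_ib\,,\\
 2\,\delta(\hat\nabla_{(i}\hat\nabla_{j)}z)=hH_{ij}'-\partial_uH_{ij}+2\partial_{(i}U_{j)}\,.
\end{gathered}
\end{equation}
Multiply \eqref{E:Linearized} by $-2/z^3$. The $(ij)$ component is \eqref{E:EOMa}. Multiplying the $zj$ component by $ik_i$ and taking the symmetric traceless part gives \eqref{E:EOMb}. Multiplying the $zz$ component by $k_{(i}k_{j)}$ gives \eqref{E:EOMc}.

As a check, for any function $\theta(u,\vec x)$ the homogeneous equations are solved by the residual gauge mode
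\begin{equation}
 H_{ij}=2z\,\partial_{(i}\partial_{j)}\theta\,,\qquad U_i=\partial_i\Big(z\,\partial_u\theta-h\theta-\frac{z^2}{3}\partial_l\partial_l\theta\Big)\,,\qquad b=\partial_u\theta\,.
\end{equation}

\section{Contact terms}
\label{A:Contact}

We use the following facts from section~3 of \cite{GY}. In the axial gauge $H_{\mu5}=0$, with Fourier transforms taken with respect to $t$, the perturbation has the expansion
\begin{equation}
 H^{\rm ax}_{mn}=\sum_{a=1}^4H^{(a)}_{mn}z^a+\tilde H^{(4)}_{mn}z^4\ln z+\ldots\,.
\end{equation}
All the displayed coefficients other than $H^{(4)}_{mn}$ are contact terms, and so is $H^{(4)}_{mn}-\langle\delta T_{mn}\rangle$. For a string-like source, put $m_{mn}=J^{(1)}_{mn}$ and $m=m^n_n$. Then
\begin{equation}
\label{E:Axial}
\begin{gathered}
 H^{\rm ax}_{mn}=\frac43\Big(m_{mn}-\frac13\eta_{mn}m\Big)z^3+\langle\delta T_{mn}\rangle z^4+\ldots\,,\\
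 J^{(1)}_{55}=m\,,\qquad J^{(2)}_{j5}=ik^nm_{jn}\,.
\end{gathered}
\end{equation}

Passing to ingoing coordinates multiplies $H^{\rm ax}$ by $e^{-i\omega z_*}$ and generates $zz$, $zi$ and $uz$ components, in the same way as in \eqref{E:Ingoing}. Under a diffeomorphism $\xi^\mu$,
\begin{equation}
\begin{aligned}
 \delta H_{zz}&=-2\partial_z\xi^u\,,&\qquad \delta H_{ij}&=ik_i\xi^j+ik_j\xi^i-\frac{2\xi^z}{z}\delta_{ij}\,,\\
 \delta H_{zi}&=\partial_z\xi^i-ik_i\xi^u\,,&\qquad \delta H_{ui}&=-i\omega\xi^i-ik_i(h\xi^u+\xi^z)\,.
\end{aligned}
\end{equation}
Bondi gauge is therefore reached with
\begin{equation}
\label{E:xi}
 \xi^u=\frac12\int_0^zd\zeta\,H_{zz}\,,\qquad \xi^i=\int_0^zd\zeta\,(ik_i\xi^u-H_{zi})\,,\qquad \xi^z=\frac z6\big(H_{ll}+2ik_l\xi^l\big)\,.
\end{equation}
We start from a gauge which is axial near the boundary and smooth at the horizon, which can be arranged by cutting off the transformation to axial gauge. Then \eqref{E:xi} is smooth at the horizon and $\Ord(z^2)$ at the boundary.

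The coefficient $H^{(4)}_{mn}$ first enters $\xi^\mu$ at order $z^5$. Hence $H$ and $Y$ are $\Ord(z)$, and through order $z^4$ their coefficients are contact terms, apart from $z^4\langle\delta T_{(ij)}\rangle$ in $H$ and $-z^4\,ik_{(i}S_{j)}$ in $Y$. The tensor $Z$ is also $\Ord(z)$, and by \eqref{E:EOMc} its coefficients through order $z^4$ are contact terms. The finite part of \eqref{E:I} involves $\psi$ and $\phi$ only through order $z^3$, and only the pole terms of $A$, $B$ and $C$. By section~\ref{SS:Adjoint}, each of these coefficients is a polynomial plus $\Gamma$ times a polynomial. This proves \eqref{E:FiniteI}, and it fixes $c_{ij}$ and $d_{ij}$ by a finite series expansion.

For a string-like source the leading terms of \eqref{E:xi} are
\begin{equation}
 \xi^u=\frac{3m_{00}+m}{18}\,z^4\,,\qquad \xi^i=-\frac{m_{0i}}{3}\,z^4\,,\qquad \xi^z=\frac{2m_{00}}{9}\,z^4\,.
\end{equation}
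Denoting the coefficient of $z^a$ by a subscript $a$, we obtain
\begin{equation}
\begin{gathered}
 H_3=\frac43m_{(ij)}\,,\qquad Y_3=\frac43\,ik_{(i}m_{j)0}\,,\qquad Z_3=-\frac29(m_{00}+m)\,k_{(i}k_{j)}\,,\\
 H_4=\langle\delta T_{(ij)}\rangle-i\omega H_3-\frac12Y_3\,,\\
 Y_4=-ik_{(i}S_{j)}+\omega k_{(i}m_{j)0}+\frac{7m_{00}+m}{18}\,k_{(i}k_{j)}\,.
\end{gathered}
\end{equation}
Inserting these and \eqref{E:NearBoundary} into \eqref{E:I} gives
\begin{equation}
\begin{aligned}
 \fp[\I]&=4H_4+4i\omega H_3+2Y_3-\Gamma\,(3MH_3+4Y_4+Z_3)\\
 &=4\langle\delta T_{(ij)}\rangle+4\Gamma\Big(ik_{(i}S_{j)}-k_{(i}m_{j)n}k^n+\frac13m\,k_{(i}k_{j)}\Big)\,.
\end{aligned}
\end{equation}
By the second line of \eqref{E:Axial}, this is \eqref{E:FiniteI} with the values \eqref{E:Contact}.

\section{Fourier transforms far behind the source}
\label{A:Fourier}

In this appendix $\vec x=(-s,\vec x_\perp)$ is the position relative to the source.

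\subsection{The diffusion pole}

Near the origin $\D_\perp=-iv(k_1-\kappa)\,e(\vec k)$, where $e$ is analytic and $e(0)=1$. For analytic $\mathcal{N}$ we therefore have
\begin{equation}
 \frac{\mathcal{N}}{\D_\perp}=\frac{g(\vec k_\perp)}{-iv(k_1-\kappa)}+(\text{analytic})\,,\qquad g=\frac{\mathcal{N}}{e}\bigg|_{k_1=\kappa}\,.
\end{equation}
After coarse-graining, the analytic term is smooth and compactly supported, so its transform decays faster than every power. This settles the case $g=0$.

Otherwise $g=g_n+\Ord(k_\perp^{n+1})$. For small real $\vec k_\perp$ we have ${\rm Im}\,\kappa\le-Dk_\perp^2/2v$, so the only real singularity is at the origin. A change of cutoff thus changes the transform only by a rapidly decaying function, and we may take the cutoff to be a product $\varrho_1(k_1)\varrho_\perp(\vec k_\perp)$. Replacing $\varrho_1$ by $1$ adds a smooth function whose $k_1$ derivatives are all integrable. Its transform decays faster than every power of $s$, uniformly in $\vec x_\perp$. For $s>0$ we close the $k_1$ contour in the lower half plane and obtain
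\begin{equation}
 \frac1v\int\frac{d^2k_\perp}{(2\pi)^2}\,\varrho_\perp\,g\,e^{i\vec k_\perp\cdot\vec x_\perp-i\kappa s}\,.
\end{equation}
By \eqref{E:kappa},
\begin{equation}
 \left|g\,e^{-i\kappa s}-g_n\,e^{-Dk_\perp^2s/v}\right|\le{\rm const}\times\left(k_\perp^{n+1}+s\,k_\perp^{n+4}\right)e^{-Dk_\perp^2s/2v}\,.
\end{equation}
The right hand side integrates to $\Ord(s^{-(n+3)/2})$. In the remaining Gaussian integral $\varrho_\perp$ can be dropped with an exponentially small error. The result is \eqref{E:Tail}.

\subsection{The sound pole}

Now let $\mathcal{N}=\Ord(k^4)$ be analytic, and consider $\mathcal{N}/k^2\D_\parallel$. We divide the support of the cutoff smoothly into shells $|\vec k|\sim\delta=2^{-j}$ and put $\vec k=\delta\vec q$. Each shell contributes
\begin{equation}
\label{E:Shell}
 \delta^3\int d^3q\,\frac{a_\delta(\vec q)}{P_\delta(\vec q)}\,e^{i\delta\vec q\cdot\vec x}\,,\qquad
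 P_\delta=P_0+\frac i3\,\delta\,vq_1q^2+\Ord(\delta^2)\,,\qquad P_0=v^2q_1^2-\frac{q^2}{3}\,.
\end{equation}
The functions $a_\delta$ are supported in a fixed shell, and they and their derivatives are bounded uniformly in $\delta$. Since $q_1\ne0$ wherever $P_0=0$ in the shell, we have $|P_\delta|\ge{\rm const}\times(|P_0|+\delta)$ for small $\delta$.

We integrate by parts along the vector field
\begin{equation}
 V=\frac{\partial}{\partial q_1}+\vartheta(\vec q)\,(3v^2-1)\,\frac{q_1}{q_\perp^2}\,\vec q_\perp\cdot\frac{\partial}{\partial\vec q_\perp}\,.
\end{equation}
For $v^2>1/3$ the smooth function $\vartheta$ equals one near the cone $P_0=0$ and vanishes near the $q_1$ axis. For $v^2\le1/3$ we set $\vartheta=0$. In either case $VP_0=0$ near the zeros of $P_0$. It follows that $V^nP_\delta=\Ord(|P_0|+\delta)$, and hence $V^n(1/P_\delta)=\Ord\big(1/(|P_0|+\delta)\big)$ for every $n$. The integral of this bound over the shell is $\Ord(\ln(1/\delta))$.

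For $x_\perp=\Ord(\sqrt s)$ we have $V(\vec q\cdot\vec x)=-s+\Ord(\sqrt s)$, and the $\vec q$ derivatives of this function are $\Ord(\sqrt s)$. Each integration by parts therefore gains a factor $1/\delta s$. Thus \eqref{E:Shell} is $\Ord\big(\delta^3\ln(1/\delta)\,(1+\delta s)^{-4}\big)$. The sum over shells is $\Ord(s^{-3}\ln s)$, as claimed in section~\ref{SS:Momentumless}.

\end{document}
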